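# Matrix formulae for OSp(N|2), and super λ-lengths at a fourth root of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musiker, Ovenhouse and Zhang proved a holonomy formula for OSp(1|2) super λ-lengths in a polygon. We prove such a formula for OSp(N|2), for every N and every triangulated surface. It gives double dimer expansions for all arcs and closed curves. For N = 1 we classify the unpunctured surfaces on which the expansions of simple arcs can be made positive. We also show that super λ-lengths are degenerations, at $q=i$, of squares of quantum cluster variables.

## 1. Introduction

### Known results

Penner and Zeitlin [PZ] introduced super λ-lengths, μ-invariants and the super Ptolemy relation. Musiker, Ovenhouse and Zhang [MOZ2] attached a flat OSp(1|2)-connection to a triangulation. Their main result (Theorems 3.10 and 4.3 there) concerns polygons. It says that the (1,2)-entry of a holonomy is a super λ-length up to sign, and it expresses the other entries through λ-lengths and μ-invariants. Building on [MOZ1], they expand the entries over double dimer covers of snake graphs.

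Lifting to the universal cover carries these results to arcs on other surfaces. Musiker [Mus] used this to obtain signed double dimer formulas for the once-punctured torus and certain annuli. Formulas for general surfaces were asked for in [MOZ1]. A representation-theoretic formula for polygons is given in [CFGS]. All these formulas concern arcs and N = 1.

For N = 2, Ip, Penner and Zeitlin [IPZ] found coordinates and flip formulas on punctured surfaces. Higher dimer covers of band graphs, without odd variables, are studied in [KL].

### New results

1. **The matrix formula for all N and all surfaces (Theorem 5).** We determine all nine blocks of the holonomy, with exact signs. The case of N = 1 and a polygon is the main theorem of [MOZ2]. For N ≥ 2 the obvious extension of their connection is not flat, and we correct it. We also construct the required coordinates and flips (Theorems 3 and 4). To my knowledge these were known only for N ≤ 2.

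2. **Double dimer formulas for all arcs and closed curves (Theorem 6).** Self-crossings are allowed. For N = 1 and arcs, this makes the signs in the lifted formula explicit. The cases N ≥ 2 are new, and closed curves are new even for N = 1.

3. **The exact range of positivity (Theorem 7).** Let N = 1. Among unpunctured surfaces, positivity can be arranged in every triangulation only for discs and for the annulus with one marked point on each boundary.

4. **The coefficients after cancellation (Theorem 8).** Let N = 1 and let $X_\gamma$ be the quantum cluster variable of an arc. Each coefficient of $X_\gamma^2$ is divisible by an explicit power of $q+q^{-1}$. At $q=i$ the quotients are, up to explicit signs, the coefficients of the super λ-length. This covers all simple arcs on unpunctured surfaces and on once-punctured closed surfaces.

Reading holonomies as changes of frame comes from [FG] and [MOZ2, §7]. Result 4 was suggested by the known relation between quantum $\mathfrak{osp}(1|2)$ and quantum $\mathfrak{so}(3)$, which goes back to R. B. Zhang (see [Cl]). The proof does not use that relation.

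## 2. The connection

### The group

Let $\mathcal A=\mathcal A_0\oplus\mathcal A_1$ be the real Grassmann algebra on countably many generators. An even element is *positive* if its body is positive. Positive elements have unique positive square roots.

Fix an invertible real symmetric $N\times N$ matrix $Q$, with $Q=1$ if $N=1$. Put
$$W=\mathcal A_1^N,\qquad \langle\phi,\psi\rangle=\phi^{\mathsf T}Q\psi,$$
$$V=\mathcal A_0^2\oplus W,\qquad \omega\big((x,y|\phi),(x',y'|\phi')\big)=xy'-yx'+\langle\phi,\phi'\rangle .$$
Both forms are alternating and bilinear over the commutative ring $\mathcal A_0$.

Let $G=\mathrm{OSp}(N|2)$ be the group of invertible even supermatrices preserving $\omega$. Let $K\subset GL_N(\mathcal A_0)$ be the group preserving $\langle\,,\rangle$. Write
$$\mathbf e_1=(1,0|0),\quad \mathbf e_2=(0,1|0),\quad \hat k=\mathrm{diag}(1,1,k),\quad \rho=\mathrm{diag}(-1,-1,1_N).$$
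The following maps lie in $G$:
$$E(\lambda)(x,y|\phi)=(-\lambda y,\ x/\lambda\,|\,\phi),$$
$$U(h,\Delta)(x,y|\phi)=(x,\ y+hx+\langle\phi,\Delta\rangle\,|\,\phi+x\Delta).$$
We have $E(\lambda)^2=\rho$ and $E(\lambda)^{-1}=E(-\lambda)$, and $E(\lambda)$ commutes with $\hat k$. Also
$$\begin{gathered}U(h',\Delta')U(h,\Delta)=U(h+h'+\langle\Delta,\Delta'\rangle,\ \Delta+\Delta'),\\ \hat k\,U(h,\Delta)\,\hat k^{-1}=U(h,k\Delta),\qquad \rho\, U(h,\Delta)\rho=U(h,-\Delta).\end{gathered}\tag{1}$$

For $\theta\in W$ define $C_\theta\in K$ and $A(h|\theta)\in G$ by
$$C_\theta\phi=\phi-\tfrac13\langle\theta,\phi\rangle\theta,\qquad A(h|\theta)=U(h,\sqrt h\,\theta)\,\hat C_\theta .$$
The two factors of $A$ commute, because $C_\theta\theta=\theta$.

For $N=1$ we have $C_\theta=1$. For $N=2$ and $\langle\sigma,\theta\rangle=\frac12(\sigma_1\theta_2+\sigma_2\theta_1)$, the matrix $C_\theta$ is diagonal with entries $1\mp\theta_1\theta_2/6$. These factors also occur in the flip formulas of [IPZ].

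**Lemma 1.** *$G$ acts transitively on pairs $(u_1,u_2)$ with $\omega(u_1,u_2)=1$. The stabilizer of $(\mathbf e_1,\mathbf e_2)$ is $\hat K$.*

*Proof.* The vector $u_2$ has nonzero body, so $SL_2(\mathcal A_0)$ moves it to some $(1,0|\phi)$. Then $E(1)U(0,-\phi)$ moves it to $\mathbf e_2$. Now $u_1=(1,h|\Delta)=U(h,\Delta)\mathbf e_1$, and $U(h,\Delta)$ fixes $\mathbf e_2$. An element fixing $\mathbf e_1$ and $\mathbf e_2$ preserves their orthogonal complement $W$. ∎

### The graph

Let $S$ be a connected oriented marked surface, possibly with boundary and punctures. Let $T$ be an ideal triangulation, with the boundary segments counted as edges. Orient its interior edges. In the universal cover the triangles are glued along a tree, and their vertex set $\widetilde M$ is cyclically ordered.

*Coordinates* on $T$ consist of:

- a positive element $\lambda_e$ for each edge;
- a vector $\theta_t\in W$ for each triangle;
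- an element $k\in K$ for each direction of crossing an interior edge, with opposite directions receiving inverse elements.

A *gauge transformation* chooses $g_t\in K$ for each triangle. It sends $\theta_t\mapsto g_t\theta_t$ and $k_{t\to t'}\mapsto g_{t'}k_{t\to t'}g_t^{-1}$.

A *flag* $p=(t;a,a')$ is a lifted triangle $t=aa'a''$ together with a vertex $a$ and a side $aa'$. Put $o(p)=1$ if $(a,a',a'')$ is clockwise and $o(p)=-1$ otherwise. Flags are the vertices of the lift of the graph $\Gamma_T$ of [MOZ2]. With $o=o(p)$, we assign these matrices to the steps out of $p$:

| Step | Target | Matrix |
|---|---|---|
| side | $\bar p=(t;a',a)$ | $E(o\lambda_{aa'})$ |
| corner | $p^*=(t;a,a'')$ | $A(h\vert\theta_t)^{-o}$, where $h=\lambda_{a'a''}/(\lambda_{aa'}\lambda_{aa''})$ |
| crossing | $(t';a,a')$ | $\hat k_{t\to t'}$ if $a$ is the tail of $aa'$, and $\rho\hat k_{t\to t'}$ otherwise |

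Later steps multiply on the left.

For $N=1$ we have $K=\{\pm1\}$. Negating $k$ on an edge has the same effect, modulo the central element $-1\in G$, as reversing that edge. So for $N=1$ we take all $k=1$ and let the orientation vary. This is exactly the connection of [MOZ2].

**Proposition 2.** *The connection is flat.*

*Proof.* Around the quadrilateral face of an interior edge, the holonomy is $\hat k^{-1}E(o\lambda)\rho\hat kE(o\lambda)=1$.

Now consider the hexagonal face of a triangle. At both flags of the corner $a$, change basis by $\mathrm{diag}(h_a^{1/2},h_a^{-1/2},1)$. Since $h_ah_{a'}=\lambda_{aa'}^{-2}$, this makes every $\lambda$ and $h$ equal to 1. The holonomy becomes $(U(1,\theta)E(1))^3\hat C_\theta^3$. Put $P=\langle\theta,\phi\rangle$. Three applications of $U(1,\theta)E(1)$ give
$$\begin{aligned}(x,y|\phi)&\mapsto(-y,\ x-y-P\,|\,\phi-y\theta)\\&\mapsto(y+P-x,\ -x\,|\,\phi+(P-x)\theta)\\&\mapsto(x,\ y\,|\,\phi+P\theta).\end{aligned}$$
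This map is $\hat C_\theta^{-3}$, so the holonomy is trivial. ∎

The lifted graph with its faces filled in is simply connected. Hence there are *frames* $F_p\in G$, unique up to a common left factor, such that the holonomy from $p$ to $p'$ is $F_{p'}^{-1}F_p$.

## 3. Coordinates and flips

Let $\mathcal T_N(S)$ be the set of $G$-orbits of pairs $(\chi,v)$ of the following kind. The map $\chi:\pi_1(S)\to G/{\pm1}$ is a homomorphism. The map $v:\widetilde M\to V/{\pm1}$ is $\chi$-equivariant and satisfies
$$\omega(v_a,v_b)\,\omega(v_b,v_c)\,\omega(v_c,v_a)>0\quad\text{for all counterclockwise }(a,b,c).\tag{2}$$

The *super λ-length* $\lambda_{ab}$ is the positive one of $\pm\omega(v_a,v_b)$, and $\lambda_{aa}=0$. It does not depend on a triangulation.

Call $F\in G$ *adapted* to $(a,a')$ if $F\mathbf e_2=\pm v_a$ and $F\mathbf e_1=\pm v_{a'}/\lambda_{aa'}$. By Lemma 1, adapted frames exist. Any two differ by a right factor $\pm\hat k$, with $k$ unique.

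The first two coordinates of $u\in V$ are $\omega(u,\mathbf e_2)$ and $\omega(\mathbf e_1,u)$. So for $c\ne a,a'$ there is a unique $\nabla_F^c\in W$ with
$$F^{-1}v_c=\pm\big(\pm\lambda_{ac},\ \lambda_{a'c}/\lambda_{aa'}\ \big|\ \nabla^c_F\big).\tag{3}$$
This is the *normalized μ-invariant* of $(a,a',c)$ in the frame $F$. Its $K$-orbit is independent of $F$. Put $\nabla_F^a=\nabla_F^{a'}=0$.

**Theorem 3.** *Setting $v_a=\pm F_{(t;a,a')}\mathbf e_2$ gives a bijection from coordinates modulo gauge to $\mathcal T_N(S)$. The $\lambda_e$ are the super λ-lengths of the edges. For $p=(t;a,a')$, the frame $F_p$ is adapted to $(a,a')$, and*
$$\nabla^{a''}_{F_p}=\sqrt{\lambda_{aa''}\lambda_{a'a''}/\lambda_{aa'}}\;\theta_t .$$

*Proof.* The flags at $a$ are connected by corner and crossing steps, which fix $\pm\mathbf e_2$. So $v_a$ is well defined. A deck transformation multiplies all frames by a common left factor, and this defines $\chi$.

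From $F_{\bar p}=F_pE(-o\lambda_{aa'})$ and $F_{p^*}=F_pA(h|\theta_t)^{o}$ we obtain
$$\begin{aligned}F_p^{-1}v_{a'}&=\pm\lambda_{aa'}\mathbf e_1,\\ F_p^{-1}v_{a''}&=\pm\big(o\lambda_{aa''},\ \lambda_{a'a''}/\lambda_{aa'}\ \big|\ \lambda_{aa''}\sqrt h\,\theta_t\big).\end{aligned}\tag{4}$$
This proves the assertions about $\lambda_e$, $F_p$ and $\nabla$. It also proves (2) for lifted triangles.

Condition (2) says that the bodies of the three vectors give distinct, positively ordered points of $\mathbb{RP}^1$. Any three marked points lie in a finite polygon made of lifted triangles. Build this polygon one triangle at a time. Each new vertex maps strictly between the images of its two neighbours. So (2) holds for all triples.

A gauge transformation replaces $F_p$ by $F_p\hat g_t^{-1}$ and leaves $(\chi,v)$ unchanged.

Conversely, let $(\chi,v)$ be given, and work with frames modulo $\pm1$. For each triangle $t$ of $T$, choose one flag $p$ in one lift, and an adapted frame $F_p$. By (2), the product of the first two coordinates of $F_p^{-1}v_{a''}$ has sign $o(p)$. So (4) holds for a unique $\theta_t$.

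Extend $F_p$ over the hexagon by side and corner steps. All six frames are adapted, by (4). Extend to the other lifts by equivariance.

At the tail of an interior edge, the two adapted frames differ by $\pm\hat k$ for a unique $k$. At the head they then differ by $\pm E(o\lambda)\hat kE(o\lambda)=\pm\rho\hat k$, as required. The only choice was one adapted frame per triangle, and changing it is a gauge transformation. The two constructions are mutually inverse. ∎

Consider a quadrilateral with counterclockwise vertices $1,2,3,4$. Its sides are $d=12$, $c=23$, $b=34$, $a=41$, and its diagonal is $e:1\to3$. We use the same letters for the λ-lengths. The triangles $123$ and $134$ are distinct, and carry $\sigma$ and $\theta$. Sides may be identified in $S$. Choose a gauge with $k=1$ on $e$.

**Theorem 4.** *Flip $e$ to $f:2\to4$ and reverse $b$. Let $w=\langle\sigma,\theta\rangle$, and let $\theta'$ and $\sigma'$ belong to $124$ and $234$. The same point of $\mathcal T_N(S)$ has coordinates*
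$$ef=ac+bd+\sqrt{abcd}\,w,\qquad \theta'=\alpha\sigma+\beta\theta,\qquad\sigma'=(\beta+\alpha w)\sigma-\alpha\theta,$$
*where $\alpha=\sqrt{ac/(ef)}$ and $\beta=\sqrt{bd/(ef)}$. On $f$ we have $k=1$. The element $k$ for entering the quadrilateral across a side $x$ is multiplied on the left by $g_x$, where*
$$g_a=C_{\theta'}^2C_\theta^{-1},\quad g_b=C_{\sigma'}C_{\theta'}^3C_\theta^{-2},\quad g_c=C_{\sigma'}^{-1}C_\sigma^2,\quad g_d=C_{\theta'}C_\sigma .$$

*Proof.* Define the new coordinates by these formulas. Then $\alpha^2+\beta^2+\alpha\beta w=1$, and therefore
$$\langle\sigma',\theta'\rangle=w,\qquad\alpha\theta'+\beta\sigma'=\sigma,\qquad\beta\theta'-\alpha\sigma'=\theta-\alpha w\theta'=C_{\theta'}^3\theta .$$

Put $h_1=f/(ad)$, $h_2=e/(cd)$ and $h_4=e/(ab)$. At the vertex $j\in\{1,2,4\}$, the diagonal through $j$ cuts out two corners. Their $h$-lengths are $\alpha^2h_j$ and $\beta^2h_j$. The factor $\alpha^2$ belongs to $\sigma$, $\theta'$, $\sigma'$ for $j=1,2,4$ respectively.

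Write $U_j(\phi)=U(h_j,\sqrt{h_j}\,\phi)$ and drop hats. By (1), the holonomies around these vertices are:

| Vertex | Old | New |
|---|---|---|
| 1, from $d$ to $a$ | $C_\theta U_1(\theta')C_\sigma$ | $U_1(\theta')C_{\theta'}$ |
| 2, from $c$ to $d$ | $U_2(\sigma)C_\sigma$ | $C_{\theta'}U_2(\sigma)C_{\sigma'}$ |
| 4, from $a$ to $b$ | $U_4(\theta)C_\theta$ | $\rho\,C_{\sigma'}C_{\theta'}^3U_4(\theta)C_{\theta'}^{-2}$ |

Put $G_b=\rho\hat g_b$, and $G_x=\hat g_x$ for the other three sides. In each row, from $x$ to $x'$, we have $\text{New}\cdot G_x=G_{x'}\cdot\text{Old}$. The $G_x$ commute with side steps. By flatness of both connections, the same relation then holds at vertex 3.

So multiplying the two inner frames along each side $x$ on the right by $G_x^{-1}$ gives frames for the new connection. The crossing matrices change as stated, and the factor $\rho$ reverses $b$. Neither $v$ nor $\chi$ changes. ∎

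For $N=1$ we have $w\sigma=0$, and these are the flips of [PZ] as written in [MOZ2, §1]. Our λ-lengths and μ-invariants are then theirs. For $N=2$, the formula for $ef$ is the one in [IPZ].

## 4. The matrix formula

A *strip* is a sequence $e_0,t_1,e_1,\dots,t_n,e_n$ in the universal cover. Here $e_{j-1}\neq e_j$ are sides of the triangle $t_j$, and $t_j\ne t_{j+1}$. Let $l_j$ and $r_j$ be the left and right endpoints of $e_j$ for the direction of travel. We use this notation:

- $\tau_j=1$ for a left turn ($l_{j-1}=l_j$), and $\tau_j=-1$ for a right turn.
- $\eta_j=1$ if $l_j$ is the tail of $e_j$, and $\eta_j=-1$ otherwise.
- $\lambda_j=\lambda_{e_j}$ and $\theta_j=\theta_{t_j}$, and $h_j$ is the $h$-length of the corner between $e_{j-1}$ and $e_j$.
- $\kappa_j=\eta_jk_{t_j\to t_{j+1}}$ and $c_j=\tau_jC_{\theta_j}^{\tau_j}$. Both lie in $K$.
- $\varepsilon=\tau_1\cdots\tau_n\,\eta_1\cdots\eta_{n-1}$.

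Put $(a,a')=(l_0,r_0)$ and $(b,b')=(l_n,r_n)$. Let $p=(t_1;a,a')$ and $p'=(t_n;b,b')$. Abbreviate $\nabla_{F_p}$ to $\nabla_p$.

One more invariant is needed. For $x\ne y$ let $W_{xy}=\{v_x,v_y\}^\perp$. It maps isometrically onto $v_x^\perp/\mathcal A_0v_x$. This gives a canonical isometry $W_{xy}\cong W_{xz}$, which we call *pivoting at $x$*. Pivoting at $a$ and then at $b'$ defines an isometry
$$Z:\ W\xrightarrow{F_p}W_{aa'}\cong W_{ab'}\cong W_{bb'}\xrightarrow{\varepsilon F_{p'}^{-1}}W .$$

**Theorem 5.** *For every $N$ and $S$, the holonomy from any flag at a vertex $x$ to any flag at a vertex $y$ has (1,2)-entry $\pm\lambda_{xy}$. The holonomy from $p$ to $p'$ is $\varepsilon M$, where*
$$M=\left(\begin{array}{cc|c}
\dfrac{\lambda_{a'b}}{\lambda_{aa'}}&\lambda_{ab}&\langle\,\cdot\,,\nabla_p^{b}\rangle\\[3mm]
\dfrac{\lambda_{a'b'}}{\lambda_{aa'}\lambda_{bb'}}&\dfrac{\lambda_{ab'}}{\lambda_{bb'}}&\dfrac{\langle\,\cdot\,,\nabla_p^{b'}\rangle}{\lambda_{bb'}}\\[3mm]\hline
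\dfrac{\nabla_{p'}^{a'}}{\lambda_{aa'}}&\nabla_{p'}^{a}&Z+\dfrac{\langle\,\cdot\,,\nabla_p^{b'}\rangle\,\nabla_{p'}^{a}}{\lambda_{ab'}}
\end{array}\right).$$

This determines every holonomy. Indeed, any two distinct lifted edges are joined by a strip. Two flags on one edge differ by at most one side step and one crossing step.

*Proof.* The (1,2)-entry of $F'^{-1}F$ is $\omega(F\mathbf e_2,F'\mathbf e_2)$. This proves the first claim.

Follow the left side of the strip. Crossing $e_j$ contributes $\eta_j\hat\kappa_j$. The triangle $t_j$ contributes $A(h_j|\theta_j)$ for a left turn, and $E(-\lambda_j)A(h_j|\theta_j)^{-1}E(-\lambda_{j-1})$ for a right turn. Multiplying out, this contribution is $\tau_jM_j$, where respectively
$$M_j=\begin{pmatrix}1&0&0\\ h_j&1&\sqrt{h_j}\langle\cdot,\theta_j\rangle\\ \sqrt{h_j}\,\theta_j&0&c_j\end{pmatrix},\qquad
M_j=\begin{pmatrix}\frac{\lambda_j}{\lambda_{j-1}}&\lambda_{j-1}\lambda_jh_j&\lambda_j\sqrt{h_j}\langle\cdot,\theta_j\rangle\\0&\frac{\lambda_{j-1}}{\lambda_j}&0\\0&\lambda_{j-1}\sqrt{h_j}\,\theta_j&c_j\end{pmatrix}.\tag{5}$$
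So we must compute
$$M:=\varepsilon F_{p'}^{-1}F_p=M_n\hat\kappa_{n-1}M_{n-1}\cdots\hat\kappa_1M_1.\tag{6}$$

By (5), $M_{11}$ and $M_{22}$ are positive, and $M_{12}$ and $M_{21}$ have nonnegative bodies. We also have
$$M\mathbf e_1=\pm F_{p'}^{-1}v_{a'}/\lambda_{aa'},\qquad M\mathbf e_2=\pm F_{p'}^{-1}v_a.$$
So (3) gives the first two columns, with their signs. If $a'=b'$, the last two blocks of the first column vanish and there is no sign to fix.

Similarly $M^{-1}\mathbf e_2=\pm F_p^{-1}v_b$. Its second coordinate is $\omega(M\mathbf e_1,\mathbf e_2)=M_{11}$, so its $W$-part is $\nabla_p^b$. The vector $M^{-1}\mathbf e_1=\pm F_p^{-1}v_{b'}/\lambda_{bb'}$ has second coordinate $-M_{21}$, so its $W$-part is $-\nabla_p^{b'}/\lambda_{bb'}$. For $\phi\in W$,
$$M_{13}\phi=\omega(\phi,M^{-1}\mathbf e_2),\qquad M_{23}\phi=\omega(M^{-1}\mathbf e_1,\phi).$$
This gives the (1,3) and (2,3) blocks.

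Pivoting at $a$ replaces $\phi$ by $\phi-z\mathbf e_2$, where $z$ is chosen so that the second coordinate of $M(\phi-z\mathbf e_2)$ vanishes. Thus $z=\langle\phi,\nabla_p^{b'}\rangle/\lambda_{ab'}$. Pivoting at $b'$ then discards the first coordinate. Hence $Z\phi=M_{33}\phi-z\nabla_{p'}^a$. ∎

## 5. Double dimer formulas

A *state* of a strip is a sequence $s_0,\dots,s_n\in\{0,1,2\}$ with $\tau_j(s_{j-1}-s_j)\ge0$ for all $j$. Its weight is
$$\operatorname{wt}(s)=\prod_{j=1}^n h_j^{|s_j-s_{j-1}|/2}\prod_{j:\ \tau_j=-1}\lambda_{j-1}^{1-s_{j-1}}\lambda_j^{s_j-1}.$$
A *run* from $t_i$ to $t_j$ is a maximal block $s_i=\dots=s_{j-1}=1$. Its weight is
$$R_{ij}=\big\langle\kappa_{j-1}c_{j-1}\kappa_{j-2}\cdots c_{i+1}\kappa_i\,\theta_i,\ \theta_j\big\rangle .$$

Let $\gamma$ be an arc whose lift joins two distinct points of $\widetilde M$ and is not an edge. The lift passes through triangles $t_1,\dots,t_n$ and crosses edges $e_1,\dots,e_{n-1}$. Choose $e_0$ and $e_n$ so that $\tau_1=\tau_n=-1$. Its endpoints are then $l_0$ and $l_n$.

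A noncontractible closed curve gives a periodic strip, say of period $n$. In that case we read states and runs cyclically, and we include $\eta_n$ in $\varepsilon$.

**Theorem 6.** *For every $N$ and every such arc, possibly self-crossing,*
$$\lambda_\gamma=\sum_{s:\ s_0=0,\ s_n=2}\operatorname{wt}(s)\prod_{\text{runs}}R_{ij}.$$
*For every noncontractible closed curve, with holonomy $H$,*
$$\varepsilon\operatorname{str}H=\sum_{s\not\equiv1}\operatorname{wt}(s)\prod_{\text{runs}}R_{ij}\ -\ \operatorname{tr}(\kappa_nc_n\cdots\kappa_1c_1),$$
*where $\operatorname{str}H=H_{11}+H_{22}-\operatorname{tr}H_{33}$.*

*Proof.* Label the summands $\mathcal A_0\mathbf e_1$, $\mathcal A_0\mathbf e_2$, $W$ of $V$ by $2,0,1$. Expand (6) in blocks. By (5), the terms are indexed by states, and their monomial factors multiply to $\operatorname{wt}(s)$.

Entering $W$ at $t_i$ produces $\theta_i$. While in $W$, this vector is multiplied by the $\kappa$'s and $c$'s. Leaving $W$ at $t_j$ applies $\langle\cdot,\theta_j\rangle$. So each run contributes $R_{ij}$. Since $M_{12}=\lambda_\gamma$, the first formula follows.

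For a closed curve, $\varepsilon H=\hat\kappa_nM$. States with $s_0\ne1$ contribute as before. The constant state 1 gives the last term. Every other state with $s_0=1$ contributes to the (3,3) block a multiple of an operator $\phi\mapsto\langle\phi,\zeta\rangle\xi$. This operator has matrix $-\xi\zeta^{\mathsf T}Q$ and trace $-\langle\xi,\zeta\rangle$. Since the $\kappa$'s and $c$'s are isometries, $\langle\xi,\zeta\rangle$ is the weight of the run through $e_0$. The minus sign cancels the one in $\operatorname{str}$. ∎

In the notation of Theorem 4, put $\hat y_e=bd/(ac)$. Note that $|s_j-s_{j-1}|=\tau_j(s_{j-1}-s_j)$. Collecting the factors that contain $s_j$ gives
$$\operatorname{wt}(s)=(\text{a monomial independent of }s)\cdot\prod_{e_j\text{ crossed}}\hat y_{e_j}^{\,s_j/2}.\tag{7}$$

**Dictionary with dimers.** States with values in $\{0,2\}$ are order ideals of a fence. They correspond to perfect matchings of the snake graph, or good matchings of the band graph, with their usual weights [MSW, MW]. Every state is the average of two such states. Superposing the two matchings gives a double dimer cover whose cycles surround the runs. By (7), $\operatorname{wt}(s)$ is the geometric mean of the two matching weights.

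For $N=1$ the weight of a run is
$$R_{ij}=\eta_i\cdots\eta_{j-1}\;\tau_{i+1}\cdots\tau_{j-1}\;\theta_i\theta_j.\tag{8}$$
For $N\ge2$ a cycle also depends on the odd variables that it passes. For example,
$$\langle C_{\theta_2}\theta_1,\theta_3\rangle=\langle\theta_1,\theta_3\rangle+\tfrac13\langle\theta_1,\theta_2\rangle\langle\theta_2,\theta_3\rangle .$$

## 6. Where positivity holds

From now on $N=1$ and all $k=1$. Write $\lambda_\gamma=\sum_If_I\theta_I$. Here $\theta_I$ runs over the monomials in the odd variables, and $f_I$ is a Laurent polynomial in the $\sqrt{\lambda_e}$.

Call the expansion *sign-coherent* if, in each $f_I$, all nonzero coefficients have the same sign. This is necessary for positivity under any ordering of the odd variables.

**Theorem 7.** *Let $S$ be unpunctured. The following are equivalent.*

1. *Every triangulation has an orientation for which all simple arcs have sign-coherent expansions.*
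2. *$S$ is a disc, or the annulus with one marked point on each boundary component.*

*On every other $S$, there are a triangulation and a single simple arc whose expansion is not sign-coherent for any orientation.*

*Proof.* The positive cases are essentially in [MOZ1]. In a disc, $I$ determines the runs, and hence the sign.

In the stated annulus there are two triangles, carrying $\sigma$ and $\theta$, and turns alternate. Orient both interior edges with $\sigma$ on their right. By (8), runs of odd length have weight $\sigma\theta$, and runs of even length have weight 0. So the expansions are positive.

Now let $S$ be any other unpunctured surface. We first find a triangulation whose dual graph has a simple cycle of length at least 3. The dual graph of any triangulation has a cycle and has no loops. Suppose two triangles $t,t'$ share two edges. Glued along these edges, they form the excluded annulus. So one of their third sides, say that of $t$, is interior. It is not a side of $t'$, since $S$ has boundary. Flipping it creates a cycle of length 3.

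So let $t_1,\dots,t_n$ be a simple cycle with $n\ge3$. Let $\tau_j$ be its turns and $\varepsilon$ its total sign. Both kinds of turn occur, since there are no punctures. Number the triangles so that $\tau_1\ne\tau_2$.

Let $\gamma$ be the arc through $t_1,\dots,t_n,t_1,t_2$. It joins the two boundary components of the annulus formed by the cycle, so it is simple.

Given any orientation, choose $i\in\{1,2\}$ with $\tau_i\tau_3=\varepsilon$. The coefficient of $\theta_i\theta_3$ comes from states with a single run. The run goes either from the first visit of $t_i$ to $t_3$, or from $t_3$ to the second visit of $t_i$. Both kinds occur, since a run extends to a state by a suitable constant 0 or 2 on each side.

Write the weights of these runs as $P\theta_i\theta_3$ and $P'\theta_3\theta_i$. By (8), $PP'\tau_i\tau_3=\varepsilon$, so $P=P'$. The two kinds of term therefore have opposite signs.

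They cannot cancel. The edge $e_2$ is crossed once. By (7), the exponent of $\hat y_{e_2}^{1/2}$ is odd for the first kind and even for the second. The $\hat y_e$ are multiplicatively independent, because the extended exchange matrix of an unpunctured surface has full rank [Mul, §7]. ∎

## 7. Super λ-lengths from quantum cluster variables

Signs are thus unavoidable. We now identify the coefficients that remain after all cancellation. In this section, triangulations have no self-folded triangles, and $E^\circ$ is the set of interior edges.

### Quantum seeds

Let $I$ consist of the edges of $T$ and possibly some further indices. All indices outside $E^\circ$ are frozen. In monomials $\lambda^m$, the variables of the further indices are set to 1. A *quantum seed of type $T$* consists of:

- vectors $B_e\in\mathbb Z^I$, for $e\in E^\circ$, with $\lambda^{B_e}=\hat y_e$;
- a rational skew form $\Lambda$ on $\mathbb Z^I$ with $\Lambda(m,B_e)=-m_e$;
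- the quantum torus with $X^mX^{m'}=q^{\Lambda(m,m')}X^{m+m'}$.

Such seeds always exist, for example with principal coefficients. For unpunctured $S$ no further indices are needed. The cluster variables are then the simple arcs in Muller's skein algebra, with $q^{\pm1}$ the square of the Kauffman variable [Mul, §§6–7].

We use the following standard facts [BZ, FST]. Mutation at $e$ gives a quantum seed $(B',\Lambda',X')$ of the flipped type. Its new variable is
$$X_f=X^{m_0}+X^{m_0+B_e},\qquad m_0=-e+[-B_e]_+ .$$
Let $\pi$ be the lattice map that sends $f$ to $m_0$ and fixes the other basis vectors. Then
$$\Lambda'=\pi^*\Lambda,\qquad\pi B'_f=-B_e,\qquad \pi B'_x=B_x+[(B_x)_e]_+B_e\quad(x\ne f).\tag{9}$$
Every cluster variable $X_\gamma$ lies in the quantum torus of every seed.

### Signs

For $\nu\in\mathbb Z^{E^\circ}$ put $B\nu=\sum\nu_eB_e$, and extend $\nu$ by zero to $I$. Call a triangle *odd* if the sum of $\nu$ over its sides is odd. Let $2r(\nu)$ be the number of odd triangles.

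Take the complex Clifford algebra with one generator $\xi_t$ per triangle. The generators anticommute and satisfy $\xi_t^2=1$. Put
$$u_e=i\,\xi_{\mathrm{right}(e)}\,\xi_{\mathrm{left}(e)}.$$
Then $u_e^2=1$. Two of these elements anticommute exactly when their edges share a single triangle, that is, when $\Lambda(B_e,B_{e'})$ is odd. So there are unique invertible elements $u^\nu$ with $u^e=u_e$ and
$$u^\nu u^{\tilde\nu}=i^{\Lambda(B\nu,B\tilde\nu)}u^{\nu+\tilde\nu}.$$

Define a linear map $\Theta$ on products of distinct generators by
$$\Theta(\xi_{t_1}\cdots\xi_{t_{2r}})=i^r\theta_{t_1}\cdots\theta_{t_{2r}}.$$
Since $(u^\nu)^2=u^{2\nu}=1$, the element $\Theta(u^\nu)$ is $\pm$ the product of the $\theta_t$ over the odd triangles.

**Theorem 8.** *Let $\gamma$ be an edge of a triangulation reached from $T$ by flips that avoid self-folded triangles. The exponents of $X_\gamma$ lie in one coset $g+B\mathbb Z^{E^\circ}$. Write*
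$$X_\gamma^2=\sum_\nu c_\nu(q)\,X^{2g+B\nu}.$$
*Then $(q+q^{-1})^{r(\nu)}$ divides $c_\nu$ in $\mathbb Z[q^{\pm1}]$. For every orientation of $T$,*
$$\lambda_\gamma=\sum_\nu(-1)^{g\cdot\nu}\left[\frac{c_\nu(q)}{(q+q^{-1})^{r(\nu)}}\right]_{q=i}\lambda^{g+B\nu/2}\;\Theta(u^\nu).\tag{10}$$

Unpunctured surfaces and once-punctured closed surfaces have no self-folded triangles, so there the theorem applies to all simple arcs. On unpunctured surfaces distinct $\nu$ give distinct monomials, so (10) has no cancellation.

The simplest case is one flip. There
$$X_f^2=X^{2(a+c-e)}+X^{2(b+d-e)}+(q+q^{-1})X^{a+b+c+d-2e},$$
and (10) is the super Ptolemy relation.

*Proof.* Put $\delta=q+q^{-1}$. Call a sum $\sum c_\nu X^{2g+B\nu}$ *admissible* if $\delta^{r(\nu)}$ divides $c_\nu$ for all $\nu$. Call the right side of (10) its *specialization*. This does not depend on the choice of $g$ in its coset, because
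$$u^{\nu-2\tilde\nu}=(-1)^{B\tilde\nu\cdot\nu}u^\nu.$$

We use induction on the number of flips. The case $\gamma\in T$ is trivial. Let $T'$ be the first flip of $T$, labelled and oriented as in Theorem 4, and assume the theorem for $T'$. Adjacent sides of the quadrilateral are distinct, since neither $T$ nor $T'$ has a self-folded triangle. Opposite sides may coincide.

**Step 1: the lattices.** By (9), $\pi B'\nu'=B\nu$, where
$$\nu_e=\nu'_a+\nu'_c-\nu'_f,\qquad \nu_x=\nu'_x\quad(x\ne e).$$
For any $g'$ and $g=\pi g'$, substitution gives $g\cdot\nu=g'\cdot\nu'$.

**Step 2: the Clifford algebras.** Name the triangles by their odd variables. Let $\psi$ be the isomorphism from the Clifford algebra of $T'$ to that of $T$ given by
$$\xi_{\theta'}\mapsto\xi_\sigma,\qquad\xi_{\sigma'}\mapsto-\xi_\theta,$$
and fixing the other generators. We claim that $\psi(u'^{\nu'})=u^\nu$. In particular, $r(\nu')=r(\nu)$.

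By (9) it suffices to check generators. Note that $u_e=i\xi_\sigma\xi_\theta$. Edges away from the quadrilateral are unchanged.

- We have $\psi(u'_f)=\psi(i\xi_{\sigma'}\xi_{\theta'})=u_e=u^{-e}$.
- We have $\psi(u'_d)=u_d$ and $\psi(u'_b)=u_b$. The sign in $\psi$ cancels the reversal of $b$. This includes the case $b=d$.
- Suppose $a\ne c$. Passing from $u_x$ to $\psi(u'_x)$ replaces $\xi_\theta$ by $\xi_\sigma$ for $x=a$, and $\xi_\sigma$ by $-\xi_\theta$ for $x=c$. Both replacements are right multiplication by $iu_e$. Since $\Lambda(B_x,B_e)=-1$, we have $iu_xu_e=u^{x+e}$.
- If $a=c$, then $u_a=\pm u_e$ and $\psi(u'_a)=u_a=u^{a+2e}$.

**Step 3: the quantum flip.** For $n\in\mathbb Z$, define power series $\Phi_n(z)=\sum_j\Phi_{n,j}z^j$ by
$$\Phi_0=1,\qquad\Phi_n=\Phi_{n-1}\cdot(1+q^{1-2n}z).$$
Put $Y=X^{B_e}$. For $m=\pi m'$ and $n=m'_f=-m_e$, we have
$$X'^{m'}=X^m\Phi_n(Y).\tag{11}$$
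Indeed, (11) holds on basis vectors. Both sides multiply by the same rule, because $YX^m=q^{-2n}X^mY$ and $\Phi_{\tilde n}(q^{-2n}z)\Phi_n(z)=\Phi_{n+\tilde n}(z)$.

We expand (11) in powers of $Y$. This proves the claim about the coset.

Put $\ell=\lfloor n/2\rfloor$. Consecutive factors of $\Phi_n$ pair up as
$$(1+q^{3-4j}z)(1+q^{1-4j}z)=1+q^{4-8j}z^2+q^{2-4j}\delta z.$$
This gives two facts, valid for either sign of $n$.

- At $q=i$, we have $\Phi_{2\ell}=(1+z^2)^\ell$ and $\Phi_{2\ell+1}=(1+z^2)^\ell(1-iz)$.
- The part of $\Phi_{2\ell}$ that is odd in $z$ is divisible by $\delta$. At $q=i$ the quotient is $-\ell z(1+z^2)^{\ell-1}$.

**Step 4: comparison with the super flip.** Put $y=\hat y_e$ and $D=1+y+\sqrt y\,\sigma\theta$. Theorem 4 reads
$$f=\frac{ac}{e}D,\qquad\theta'=\frac{\sigma+\sqrt y\,\theta}{\sqrt D},\qquad\sigma'=\frac{\sqrt y\,\sigma-\theta}{\sqrt D}.$$
Hence $\sigma'\theta'=\sigma\theta$ and $\lambda'^{m'/2}=\lambda^{m/2}D^{n/2}$. The monomial $y$ is nonconstant, so we may expand in powers of $\sqrt y$.

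By linearity, it suffices to treat one term $\delta^{r(\nu')}X'^{m'}$ with $m'=2g'+B'\nu'$. We must show that its expansion (11) is admissible for $T$, and that its two specializations agree.

We have $X^mY^j=q^{nj}X^{m+jB_e}$ and $n=-2g_e-(B\nu)_e$. The product rule for the $u^\nu$ gives
$$i^{nj}(-1)^{g\cdot(\nu+je)}u^{\nu+je}=(-1)^{g\cdot\nu}u^\nu u_e^j .$$
By Step 1, the required identity is therefore
$$\sum_{j\ge0}\Big[\delta^{r(\nu)-r(\nu+je)}\Phi_{n,j}\Big]_{q=i}\,y^{j/2}\,\Theta(u^\nu u_e^j)=D^{n/2}\,\Theta'(u'^{\nu'}).\tag{12}$$
Admissibility means that each bracket is a Laurent polynomial in $q$.

Write $u'^{\nu'}=\Xi\zeta$. Here $\Xi$ involves only triangles outside the quadrilateral, and $\zeta$ is one of $1$, $\xi_{\sigma'}\xi_{\theta'}$, $\xi_{\theta'}$, $\xi_{\sigma'}$. By Step 2, $u^\nu=\Xi\,\psi(\zeta)$. Moreover
$$n\equiv\nu_a+\nu_b+\nu_c+\nu_d\equiv\deg\zeta\pmod 2.$$
We check (12) in each case using Step 3. We omit the common factor coming from $\Xi$ and the common power of $i$.

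- **$\zeta=1$.** For odd $j$, $r$ increases by one, and $\delta$ divides $\Phi_{n,j}$. Since $\Theta(u_e)=-\sigma\theta$, the left side is
$$(1+y)^\ell+\ell(1+y)^{\ell-1}\sqrt y\,\sigma\theta=D^\ell.$$

- **$\zeta=\xi_{\sigma'}\xi_{\theta'}$.** For odd $j$, $r$ decreases by one, so those terms vanish at $q=i$. The left side is
$$(1+y)^\ell\sigma\theta=D^\ell\sigma'\theta'.$$

- **$\zeta=\xi_{\theta'}$.** Here $r$ does not depend on $j$, and $\xi_\sigma(1-i\sqrt y\,u_e)=\xi_\sigma+\sqrt y\,\xi_\theta$. The left side is
$$(1+y)^\ell(\sigma+\sqrt y\,\theta)=D^{\ell+1/2}\theta'.$$

- **$\zeta=\xi_{\sigma'}$.** Again $r$ does not depend on $j$, and $-\xi_\theta(1-i\sqrt y\,u_e)=\sqrt y\,\xi_\sigma-\xi_\theta$. The left side is
$$(1+y)^\ell(\sqrt y\,\sigma-\theta)=D^{\ell+1/2}\sigma'.$$

This proves admissibility and (12).

Now sum over the terms of $X_\gamma^2$ in the seed $T'$. The resulting series is the Laurent expansion of $X_\gamma^2$ in the seed $T$. It is admissible, and by induction its specialization is $\lambda_\gamma$. ∎
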